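\documentclass[nofootinbib,amsmath,amssymb,aps,onecolumn]{revtex4-2}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\begin{document}

\title{Lyra Horizons without Symmetry: Rigidity and Topological Classification in LyST Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The spherical solution of the Lyra scalar-tensor theory (LyST) has a horizon on which the
scale function has a pole while the metric stays regular. We study such Lyra horizons with no
symmetry assumption, for matter obeying the dominant energy condition. A horizon with spherical
sections has complete spatial regions on both sides only if both are flat. A closed spacelike
hypersurface $\Sigma$ can meet a Lyra horizon in a dividing surface $S$ if and only if either
$(\Sigma,S)=(S^3,S^2)$, or $S$ contains no sphere and each of its tori is compressible on at least
one side. Every pair of the second kind is realized by a curved vacuum solution. In the language of
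General Relativity, this determines the topologies with which a spatially closed spacetime can
continue smoothly through null infinity.
\end{abstract}

\maketitle

\section{Introduction}

General Relativity measures lengths everywhere with a single unit. Weyl relaxed this hypothesis in
1918, at the price of making lengths depend on the path of transport \cite{Weyl}. Lyra avoided that
price in 1951 by treating a scale function $\phi$ as part of the reference frame \cite{Lyra}. The
gravitational theories first built on his geometry used an auxiliary vector field \cite{Sen}. In
2021, Cuzinatto, de Morais and Pimentel kept only $g_{\mu\nu}$ and $\phi$ and arrived at LyST
\cite{CMP}. Their vacuum solution has $\phi=(1-r/r_L)^{-1}$. For $r_L>0$, which is their Class~1,
they found at $r=r_L$ a horizon that falling particles do not reach in finite proper time.

Later work added electric charge \cite{SV} and established a Birkhoff theorem \cite{BCPP}; see also
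\cite{Quiros} for the locally scale-invariant form of Einstein's equations. Valad\~ao, Sobrero and
Perez Bergliaffa showed that LyST becomes General Relativity in the frame $\phi=1$ \cite{VSP}. That
frame cannot be reached at a pole of $\phi$. A Lyra horizon is a null infinity in Penrose's sense
\cite{Penrose}, with the additional demand that the field equations hold on \emph{both} of its sides.
The spherical solutions do not tell us when this demand can be met without singularities.

Several results in General Relativity bear on the question. The Schwarzschild metric continues through
null infinity into a solution of opposite mass \cite{HL}. The Bondi energy of a regular slice is
nonnegative \cite{Bondi}, by an adaptation of Witten's argument \cite{Witten}. Mason proposed playing
a reversal of the Bondi mass against its positivity, to exclude curved, algebraically special,
asymptotically simple spacetimes. Chru\'sciel and Tod completed that argument under regularity
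assumptions on the principal null congruence \cite{Mason}. Theirs is the closest precedent for our
rigidity proof. Toroidal null infinities were constructed by Schmidt \cite{Schmidt}, and the sign of
the energy of a toroidal end is known to depend on the topology and spin structure inside it
\cite{HM,Torus}. Gluing produces ends that are exactly of Kottler form, with a mass determined by the
construction \cite{Corvino,CD}. The Riemannian counterpart of our setting is studied in \cite{Gover}.

This work gives a necessary and sufficient topological condition for a Lyra horizon in a spatially
closed universe. To our knowledge it is new in both LyST and General Relativity. It assumes neither
symmetry nor algebraic speciality, and it allows gravitational radiation. Section~\ref{sec:geo} fixes
the assumptions. Section~\ref{sec:energy} shows that the energies on the two sides of a horizon cancel,
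and Section~\ref{sec:forbidden} deduces which horizons are forbidden. Section~\ref{sec:vac} constructs
vacuum solutions in all remaining cases. The classification is stated in Section~\ref{sec:class}, and
Section~\ref{sec:final} closes with some comments.

\section{Lyra Geometry at a Pole of the Scale}\label{sec:geo}

We set $G=c=1$, use the signature $(-,+,+,+)$, and write $\nabla$ for the Levi-Civita connection of $g$.
The LyST equations are Einstein's equations for the invariant metric $\tilde g=\phi^2g$, and the
equation for the scale is their trace \cite{CMP,VSP}. In terms of $\sigma=1/\phi$ they read
\begin{equation}\label{field}
\sigma^2\mathcal G_{\mu\nu}+2\sigma(\nabla_\mu\nabla_\nu\sigma-g_{\mu\nu}\Box\sigma)
+3g_{\mu\nu}\nabla_\lambda\sigma\nabla^\lambda\sigma=8\pi T_{\mu\nu}.
\end{equation}
Here $\mathcal G$ is the Einstein tensor of $g$, and $T_{\mu\nu}$ are the components of the stress
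tensor in the Lyra basis $\phi^{-1}\partial_\mu$. The equation is regular at $\sigma=0$. It is covariant
under the changes of frame $(g,\sigma)\to(\lambda^2g,\lambda\sigma)$ with $\lambda>0$ smooth. We call the
invariant set $\mathcal H=\{\sigma=0\}$ the \emph{Lyra horizon}.

\subsection{Assumptions on the Spacetime}

We require the following throughout:

\textbf{(i)} $g$ is a smooth, time-oriented Lorentzian metric, $\sigma$ is smooth, Eq.~\eqref{field}
holds, and $d\sigma\neq0$ on $\mathcal H$;

\textbf{(ii)} $T_{\mu\nu}$ obeys the dominant energy condition and is $O(\sigma^4)$ at $\mathcal H$.

\noindent Condition (ii) holds in vacuum and for Maxwell fields that are smooth across $\mathcal H$.

Let $n=\nabla\sigma$. Equation~\eqref{field} gives $g(n,n)=2\beta\sigma$ with $\beta$ smooth. Dividing
\eqref{field} by $2\sigma$ and taking the trace at $\sigma=0$ yields $\Box\sigma=4\beta$ there. Hence
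\begin{equation}\label{hess}
g(n,n)=2\beta\sigma,\qquad \nabla_Xn=\beta X\quad\text{on }\mathcal H .
\end{equation}
In particular, $\mathcal H$ is null.

A \emph{slice} is a connected, orientable, spacelike hypersurface $\Sigma$ without boundary, possibly only
immersed. Its future unit normal for $g$ is $N$, and $\tilde h$ is the metric induced by $\tilde g$. A
slice meets $\mathcal H$ transversally in a surface $S$. The components of $\Sigma\setminus S$ are
\emph{regions}, and the compact components of $S$ are \emph{cuts}. Each cut is adjacent to one region
$\Omega_+$ with $\sigma>0$ and one region $\Omega_-$ with $\sigma<0$. A region is \emph{complete} if
$\tilde h$ is complete on it. Since $S$ lies at infinite $\tilde h$-distance, all regions of a closed
slice are complete.

\subsection{Symmetric Solutions}

Let $\gamma$ be a metric of constant curvature $\kappa\in\{1,0,-1\}$ on a closed surface, and put
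\begin{equation}\label{model}
g=-F\,du^2+2\,du\,dx+\gamma,\qquad \sigma=x,\qquad F=x^2(\kappa-2mx).
\end{equation}
With $r=1/|x|$, the metric $\tilde g$ is the Ricci-flat Schwarzschild metric, or its planar or
hyperbolic analogue, of mass $m$ for $x>0$ and mass $-m$ for $x<0$. So \eqref{model} solves
\eqref{field} in vacuum. The solution of \cite{CMP} is the case $\kappa=1$: in their radial coordinate,
$x=1/r-1/r_L$, and the change of frame is $\lambda=1/r$.

Near $x=0$, let $q=\sqrt{1+F}$ and consider the slice $du/dx=1/[q(1+q)]$. Its induced metric is
$dx^2/q^2+\gamma$ and its normal is $N=(1+q)^{-1}\partial_u-\partial_x$. Thus $\tilde h$ is the Kottler
metric
\begin{equation}\label{kottler}
k_{\kappa,\mu}=\frac{dr^2}{r^2+\kappa-2\mu/r}+r^2\gamma,\qquad r=\frac1{|x|},\quad \mu=m\operatorname{sgn}x .
\end{equation}
Since $N(x)=-1$, the angular part of the second fundamental form for $\tilde g$ is
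$\operatorname{sgn}(x)\,r^2\gamma$. The momentum constraint then fixes the radial part, and
\begin{equation}\label{umb}
\tilde K=\operatorname{sgn}(\sigma)\,\tilde h .
\end{equation}

\section{Energy on the Two Sides of the Horizon}\label{sec:energy}

Fix a cut $S_0$ and a spin structure on $\Sigma$. We use Dirac spinors along $\Sigma$, with
$X\cdot X=-g(X,X)$. They carry the positive Hermitian product for which $N$ is self-adjoint and tangent
vectors are skew-adjoint. Spinors of $g$ and $\tilde g$ are identified through the frames
$\tilde e_a=|\sigma|e_a$. For $\tilde\psi=|\sigma|^{-1/2}\psi$, the conformal transformation law of the
spin connection gives
\begin{equation}\label{hat}
\tilde\nabla_X\tilde\psi=|\sigma|^{-1/2}\hat\nabla_X\psi,\qquad
\hat\nabla_X\psi:=\nabla_X\psi+\frac1{2\sigma}X\cdot n\cdot\psi .
\end{equation}
Derivatives of spinors are taken only along $\Sigma$, and ``parallel'' refers to these directions. The
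volume elements are related by $d\tilde v=|\sigma|^{-3}dv$, so
\begin{equation}\label{weights}
|\tilde\psi|^2d\tilde v=\sigma^{-4}|\psi|^2dv,\qquad
|\tilde\nabla\tilde\psi|^2d\tilde v=\sigma^{-2}|\hat\nabla\psi|^2dv .
\end{equation}

The operator $\mathcal D=\sum_{i=1}^3\tilde e_i\cdot\tilde\nabla_i$ is elliptic and formally
self-adjoint. It satisfies Witten's identity \cite{Witten}
\begin{equation}\label{witten}
\widetilde{\operatorname{div}}\,W=|\tilde\nabla\tilde\psi|^2-|\mathcal D\tilde\psi|^2
+\langle\tilde\psi,\mathcal J\tilde\psi\rangle,\qquad
W_i=\operatorname{Re}\langle\tilde\psi,\tilde\nabla_i\tilde\psi+\tilde e_i\cdot\mathcal D\tilde\psi\rangle .
\end{equation}
The Hermitian matrix $\mathcal J$ has eigenvalues $4\pi(\rho\pm|j|)$, where $\rho$ and $j$ are the energy
and momentum densities. By (ii), $\mathcal J\geq0$ and $\mathcal J=O(\sigma^4)$.

\subsection{Spinors that Cross the Horizon}

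The vector $n$ is a null normal of $S_0$. Let $\bar n$ be the other null normal, with $g(n,\bar n)=-1$.
Along $S_0$ the spinor bundle splits as $L\oplus\bar L$, where
\[
L=\ker(n\,\cdot)=\operatorname{im}(n\,\cdot),\qquad \bar L=\ker(\bar n\,\cdot).
\]
Let $P$ be the projection onto $L$. Multiplication by $TS_0$ preserves both summands and makes $L$ the
spinor bundle of $S_0$ for the induced spin structure.

Moreover, $P\nabla$ is the intrinsic spin connection. Indeed, the boost component of the connection is
proportional to $g(\nabla_Xn,\bar n)$, which vanishes for $X\in TS_0$ by \eqref{hess}. The mixed
components act through $e\cdot n$ and $e\cdot\bar n$ with $e\in TS_0$. The first annihilates $L$ and the
second maps it into $\bar L$.

A \emph{twistor spinor} of $S_0$ is a section $\psi_0$ of $L$ such that, for some section $\eta$ of $L$,
\begin{equation}\label{twistor}
P\nabla_X\psi_0+X\cdot\eta=0\qquad\text{for all }X\in TS_0 .
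\end{equation}
This equation is conformally covariant. By uniformization, every sphere carries four independent
solutions, coming from the Killing spinors of the round metric. Every torus with the periodic spin
structure carries a nonzero solution, coming from the parallel spinors of a flat metric.

We now extend a solution of \eqref{twistor} across $S_0$. For any smooth extension $\psi$ one has
$n\cdot\psi=2\sigma\chi$ with $\chi$ smooth. Therefore $\hat\nabla_X\psi=\nabla_X\psi+X\cdot\chi$ is
smooth. Multiplying $n\cdot\psi=2\sigma\chi$ by $n$, and separately differentiating it, we find from
\eqref{hess} that on $S_0$
\[
n\cdot\chi=-\beta\psi,\qquad n\cdot\nabla_X\psi=2X(\sigma)\chi-\beta X\cdot\psi .
\]
The first relation gives $n\cdot X\cdot\chi=\beta X\cdot\psi-2X(\sigma)\chi$. Adding it to the second, we
obtain
\begin{equation}\label{inL}
\hat\nabla_X\psi\in L\quad\text{on }S_0,\ \text{for all }X\in T\Sigma .
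\end{equation}
For $X\in TS_0$, Eqs.~\eqref{twistor} and \eqref{inL} then give $\hat\nabla_X\psi=X\cdot(P\chi-\eta)$.

Replacing $\psi$ by $\psi+\sigma\psi_1$ changes $\hat\nabla_X\psi$ on $S_0$ by
$X(\sigma)\psi_1+\frac12X\cdot n\cdot\psi_1$. We use this freedom twice. First we choose
$\frac12n\cdot\psi_1=\eta-P\chi$, which removes the tangential derivatives. Next, with $\nu$ the unit
normal of $S_0$ in $\Sigma$, we choose $\psi_1=-\hat\nabla_\nu\psi/\nu(\sigma)$. By \eqref{inL} this
spinor lies in $L$, so it removes the normal derivative and leaves the tangential ones alone. After a
cutoff, $\psi$ is smooth, is supported in a small collar of $S_0$, and satisfies
\begin{equation}\label{approx}
\psi|_{S_0}=\psi_0,\qquad \hat\nabla\psi=O(\sigma).
\end{equation}

\subsection{Reversal of the Energy}

Define $E_\pm$ as the integral over $\Omega_\pm$ of the right side of \eqref{witten}. For a spherical cut
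this is Witten's expression for a null component of the Bondi four-momentum, although we shall not need
that interpretation. By \eqref{weights}, \eqref{approx} and (ii), the integrand is a bounded function times
$dv$.

The powers of $|\sigma|$ cancel in $W_i$:
\[
W_i=\operatorname{Re}\Big\langle\psi,\hat\nabla_i\psi+\sum_je_i\cdot e_j\cdot\hat\nabla_j\psi\Big\rangle ,
\]
which is smooth across $S_0$. The flux through $\{\sigma=\epsilon\}$ towards increasing $\sigma$ is, for
either sign of $\epsilon$,
\[
B(\epsilon)=\epsilon^{-2}\oint_{\sigma=\epsilon}W_i\nu^i\,dA .
\]
Thus $\epsilon^2B(\epsilon)$ is smooth at $\epsilon=0$. The divergence theorem shows that $B$ is bounded,
so $B$ is itself smooth at $0$. It also gives $E_+=-B(0)$ and $E_-=B(0)$. Consequently,
\begin{equation}\label{reversal}
E_++E_-=0 .
\end{equation}

\subsection{Positivity}

Let $\Omega$ be one of $\Omega_\pm$, and assume that it is complete. Norms below refer to $d\tilde v$.

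Let $U\subset\Omega$ be a thin one-sided collar over a relatively compact piece of $\partial\Omega$. We
take $U$ to be swept out by the gradient lines in $\Sigma$ of $x=|\sigma|\in(0,\delta)$, with tangent $Y$
normalized by $Y(x)=1$. Since $n$ is null on $S$, the operator $(2\sigma)^{-1}Y\cdot n$ has norm at most
$1/x+C$. For $\xi=x^{-1/2}\zeta$, Eq.~\eqref{hat} therefore gives
\[
Y|\zeta|\leq C|\hat\nabla\zeta|+(1/x+C)|\zeta|,\qquad\text{so that}\qquad
Y\big(e^{-Cx}|\zeta|/x\big)\leq C|\hat\nabla\zeta|/x .
\]
If $\xi$ has compact support in $\Omega$, we integrate from $x=0$ and apply Hardy's inequality on each
line. This yields $\int x^{-4}|\zeta|^2dx\leq C'\int x^{-2}|\hat\nabla\zeta|^2dx$. By \eqref{weights},
\begin{equation}\label{hardy}
\|\xi\|_{L^2(U)}\leq C''\|\tilde\nabla\xi\|_{L^2(U)}\qquad\text{for }\xi\in C_c^\infty(\Omega).
\end{equation}

It follows that $\mathcal D\,C_c^\infty(\Omega)$ is dense in $L^2(\Omega)$. Indeed, a spinor $\omega\in L^2$
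orthogonal to it is smooth and solves $\mathcal D\omega=0$. Completeness provides compactly supported
cutoffs $\varrho_j$ that exhaust $\Omega$ and satisfy $|d\varrho_j|\leq1/j$. By \eqref{witten},
\[
\|\tilde\nabla(\varrho_j\omega)\|\leq\|\mathcal D(\varrho_j\omega)\|\leq\|\omega\|/j\longrightarrow0 .
\]
So $\omega$ is parallel. It vanishes on $U$ by \eqref{hardy}, and hence everywhere.

We may therefore choose $\xi_j\in C_c^\infty(\Omega)$ such that $\Psi_j=\tilde\psi+\xi_j$ satisfies
$\mathcal D\Psi_j\to0$ in $L^2$. A compactly supported change does not affect the integral of a divergence.
Thus the energy of $\Omega$ is
\begin{equation}\label{positive}
E=\lim_{j\to\infty}\int_\Omega\big(|\tilde\nabla\Psi_j|^2+\langle\Psi_j,\mathcal J\Psi_j\rangle\big)d\tilde v\geq0 .
\end{equation}

Suppose now that both $\Omega_+$ and $\Omega_-$ are complete. Then \eqref{reversal} and \eqref{positive}
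force $E_\pm=0$, so $\tilde\nabla\Psi_j\to0$ in $L^2$ on each region. Take $U$ over all of $S_0$. By
\eqref{hardy}, the $\xi_j$ converge in $L^2(U)$. By the Poincar\'e inequality on compact connected sets
meeting $U$, they converge in $H^1_{\rm loc}(\Omega)$. The limit $\Psi$ of $\Psi_j$ satisfies
\[
\tilde\nabla\Psi=0,\qquad \mathcal J\Psi=0,\qquad \Psi-\tilde\psi\in L^2(U).
\]
By \eqref{weights}, $\tilde\psi\in L^2(U)$ only if $\psi_0=0$. Independent twistor spinors therefore give
independent parallel spinors.

Finally, suppose that $\psi_0\ne0$ and that $\Omega$ has a second boundary component. On a collar $U'$ over
a piece of that component, $\Psi_j=\xi_j$. Inequality \eqref{hardy} then gives $\Psi=0$ on $U'$, which is
impossible for a nonzero parallel spinor. We have proved the following.

\begin{proposition}\label{prop:parallel}
Let a cut carry $p\geq1$ independent twistor spinors, and let both adjacent regions be complete. Then each
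of these regions carries $p$ independent parallel spinors annihilated by $\mathcal J$, and the cut is its
only boundary component.
\end{proposition}

\section{Forbidden Horizons}\label{sec:forbidden}

The facts on three-manifolds used below can be found in \cite{Hatcher}.

\subsection{Spherical Cuts}

Let $S_0$ be a sphere with complete adjacent regions. Proposition~\ref{prop:parallel} gives a full frame of
parallel spinors on $\Omega=\Omega_\pm$. Hence $\mathcal J=0$, so $\rho=0$, and the dominant energy
condition gives $T_{\mu\nu}=0$ on $\Omega$. The curvature operator $\tilde R(X,Y)$ vanishes for $X,Y$ tangent
to $\Sigma$. The remaining components $\tilde R_{0i0j}$ then vanish because the Ricci tensor does.

The holonomy along $\Omega$ is trivial, so there is a parallel orthonormal coframe
$\theta^0,\dots,\theta^3$. Its pullback to $\Omega$ consists of closed forms. Therefore
\[
\sum_{i=1}^3(\theta^i)^2=\tilde h+(\theta^0)^2\geq\tilde h
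\]
is a complete flat metric on $\Omega$. So $\Omega$ is covered by $\mathbb R^3$, and every embedded sphere in
it bounds a ball. A sphere parallel to $S_0$ has a noncompact collar on one side, so the ball is on the other
side. Thus $\overline\Omega_+$ and $\overline\Omega_-$ are closed balls, and their union is all of the
connected manifold $\Sigma$.

\begin{theorem}\label{thm:sphere}
Assume (i) and (ii). If a slice has a spherical cut whose two adjacent regions are complete, then
$(\Sigma,S)$ is diffeomorphic to $(S^3,S^2)$ and the Riemann tensor of $\tilde g$ vanishes on
$\Sigma\setminus S$.
\end{theorem}

No compactness of $\Sigma$ was assumed. In particular, if a complete region containing matter or curvature
is bounded by a spherical cut, the region beyond the cut is incomplete.

\subsection{Toroidal Cuts}

A boundary torus is \emph{compressible} in a three-manifold if an essential simple curve on it bounds an
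embedded disc. By the loop theorem, this happens exactly when the fundamental group of the torus fails to
inject.

Let $S_0$ be a torus with complete adjacent regions, one of which, say $\Omega_+$, has compact closure.
Suppose that $S_0$ is incompressible in both $\overline\Omega_+$ and $\overline\Omega_-$. Take the covering
$\hat\Omega_\pm\to\overline\Omega_\pm$ associated with the subgroup $2\pi_1(S_0)$. Each covering has a
boundary component $\hat S_0$ that covers $S_0$ four times. Join the two coverings along $\hat S_0$, and attach
open collars to their other boundary components. The result is an immersed slice with the cut $\hat S_0$,
whose adjacent regions are complete.

The spin structure of $S_0$ differs from the periodic one by a homomorphism $\pi_1(S_0)\to\mathbb Z_2$. This
homomorphism is trivial on $2\pi_1(S_0)$. The lifted spin structure on $\hat S_0$ is therefore periodic, and
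Proposition~\ref{prop:parallel} shows that $\partial\hat\Omega_+=\hat S_0$.

Hence $\partial\overline\Omega_+=S_0$ and the covering has degree four. This means that
$\pi_1(S_0)\to\pi_1(\overline\Omega_+)$ is an isomorphism. However, for a compact orientable three-manifold,
half of the first rational homology of the boundary dies in the interior. This is a contradiction.

\begin{theorem}\label{thm:torus}
Assume (i) and (ii). Let a toroidal cut have complete adjacent regions, at least one of them with compact
closure. Then the cut is compressible in the closure of at least one of the two regions.
\end{theorem}

\section{Vacuum Solutions}\label{sec:vac}

Let $\Sigma$ be a closed, connected, orientable three-manifold. Let $S\neq\emptyset$ be a \emph{dividing
surface}, that is, the zero set of a function for which $0$ is a regular value. The sign of that function
assigns a sign to each region. Suppose that $S$ contains no sphere and that each of its tori is compressible
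in the closure of an adjacent region. We shall construct a curved vacuum solution for this pair.

Data of the form \eqref{umb} solve the vacuum constraints exactly when $\tilde h$ has scalar curvature $R=-6$.
We therefore need such a metric on each region, equal to \eqref{kottler} near each cut, with exactly opposite
masses on the two sides.

A \emph{static potential} of a metric $k$ is a function $f\not\equiv0$ with
$\operatorname{Hess}f-(\Delta f)k-f\operatorname{Ric}=0$. We use three known results on smooth Riemannian
three-manifolds.

\textbf{(a)} \cite{Corvino} On a connected manifold, the zero set of a static potential is a totally geodesic
surface or is empty. Off that set, the metric is real-analytic in harmonic coordinates.

\textbf{(b)} \cite{Lohkamp} Let $k$ be complete, let $\varphi\leq R(k)$ be smooth, and let $\epsilon>0$. There
is a metric with $\varphi-\epsilon\leq R\leq\varphi$ that equals $k$ outside the $\epsilon$-neighborhood of
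$\{\varphi<R(k)\}$.

\textbf{(c)} \cite[Theorem 1.1]{Delay} Let $V$ be a compact, smoothly bounded domain separating an outer side
from an inner side. Suppose that $R(k)=R(k')=-6$ and that $k$ has no static potential on the interior of $V$.
If $k'$ is sufficiently close to $k$ on $V$ in the smooth topology, there is a smooth metric with $R=-6$ that
equals $k$ on the outer side and $k'$ on the inner side.

\subsection{Shells without Static Potentials}

For periodic coordinates $\theta,z$, consider
\begin{equation}\label{shell}
k=ds^2+y^{4/3}\big(e^{w}d\theta^2+e^{-w}dz^2\big),\qquad y=y(s),\quad w=w(s).
\end{equation}
Its scalar curvature is $-\frac83y''/y-\frac12w'^2$. Thus $R=-6$ is equivalent to
\begin{equation}\label{ode}
y''=\tfrac3{16}(12-w'^2)\,y .
\end{equation}
The sectional curvatures of the coordinate planes then have sum $-3$ and satisfy
\begin{equation}\label{sect}
K_{\theta z}=-\frac{4y'^2}{9y^2}+\frac{w'^2}4,\qquad K_{sz}-K_{s\theta}=w''+\frac{4y'}{3y}w' .
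\end{equation}
The Ricci eigenvalues are distinct exactly when these three curvatures are.

Two special cases will be needed. On an interval where $w'=0$, the metric is Kottler, with $\kappa=0$,
$r=y^{2/3}$ and
\begin{equation}\label{mass}
2\mu=y^2-\tfrac49y'^2 .
\end{equation}
A hyperbolic tube around a closed geodesic has $\theta$ of period $2\pi$ and
\begin{equation}\label{tube}
y=(\sinh s\cosh s)^{3/4},\qquad w=\ln\tanh s .
\end{equation}
In both cases the Ricci tensor has a repeated eigenvalue.

Call a solution of \eqref{ode} on $[s_1,s_2]$ a \emph{nonstatic shell} if $y'>0$, the Ricci eigenvalues are
distinct somewhere, and two of them coincide for all $s$ near $s_2$. To justify the name, let $s_0$ be the
supremum of the values of $s$ with distinct eigenvalues. The discriminant of the characteristic polynomial of
the Ricci tensor vanishes for $s\geq s_0$, but not identically near any point of the torus $s=s_0$. The metric
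is therefore analytic at no point of that torus. By (a), a static potential would vanish on the torus and make
it totally geodesic. But its mean curvature is $4y'/3y>0$. Consequently, \emph{a connected open set containing
a nonstatic shell has no static potential}.

\subsection{Three Types of Ends}

We now build three complete manifolds $(C,k)$ with $R=-6$. Each has an outer end of the form \eqref{kottler}.
Each also has a compact connected domain $V$ that contains a nonstatic shell in its interior and separates the
outer end from an inner part.

\subsubsection*{Type 1: a torus of negative mass}

Start with the solid torus \eqref{tube} for $0\leq s\leq1$. There $y'/y=\frac32\coth2s>\frac32$. Decrease $w'$
smoothly to zero on a short interval after $s=1$, keep it zero afterwards, and solve \eqref{ode}. If the
interval is short enough, $y'/y>\frac32$ persists. By \eqref{mass}, the outer end then has $\mu<0$.

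On a very short interval $|w''|$ is somewhere very large, while $y'/y$ and $w'$ remain bounded. By \eqref{sect},
the Ricci eigenvalues are distinct at such a point. We take $V$ to be a slightly larger toroidal shell. The
inner part is a solid torus.

\subsubsection*{Type 2: a torus of any positive mass}

Given $\mu>0$ and any periods for $\theta$ and $z$, set $y=\sqrt{2\mu}\cosh(3s/2)$ and $w=0$ for $s\geq2$. Let
$w'$ be a small nonzero bump supported in $(1,2)$, and solve \eqref{ode} towards decreasing $s$. For $s\leq1$ we
get $y=c_1e^{3s/2}+c_2e^{-3s/2}$ with $c_1,c_2>0$. The inner part is thus a complete end of bounded geometry.

In the unperturbed metric $K_{\theta z}$ differs from the other two curvatures, and this persists for a small
bump. The difference $K_{sz}-K_{s\theta}=y^{-4/3}(y^{4/3}w')'$ is somewhere nonzero. So we may take
$V=\{\frac12\leq s\leq3\}$.

\subsubsection*{Type 3: genus at least two and zero mass}

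For a hyperbolic metric $\gamma$ on the surface, $dt^2+\cosh^2t\,\gamma$ is hyperbolic and equals $k_{-1,0}$ for
$t>0$. A simple closed geodesic in the totally geodesic surface $t=0$ has a tube of the form \eqref{tube}, of
some radius $s_*<\frac12$.

Replace $y$ by $y+b$, with $b$ small and compactly supported in $(0,s_*)$, and determine the new $w'>0$ from
\eqref{ode}. Let $I(b)$ be the integral of the change in $w'$. If $I(b)=0$, the new metric joins the old one on
both sides of the support. For the tube one has $1/(w'y)=y^{1/3}$ and $y''/y+\frac13(y'/y)^2=3$. Integration by
parts gives
\[
dI_0(b)=-\frac83\int\frac1{w'}\Big(\frac{b''}y-\frac{by''}{y^2}\Big)ds=\frac{16}3\int b\,y^{1/3}ds .
\]
Choose $b_1$ and $b_2$ with disjoint supports, with $b_2\geq0$ and $b_2\not\equiv0$. Let $b_1$ satisfy
$b_1=b_1'=b_1''=0$ and $b_1'''\neq0$ at some point. The implicit function theorem provides $\tau(\epsilon)\to0$
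with $I(\epsilon b_1+\tau(\epsilon)b_2)=0$. At the chosen point $y$, $y'$ and $w'$ are unchanged, whereas $w''$
changes. By \eqref{sect}, the sectional curvatures there are $-1$ and $-1\pm c$ with $c\neq0$. This gives a
nonstatic shell.

We perform this deformation in two disjoint tubes. Let $V$ lie between $t=-1$ and a graph over the surface,
chosen so that $V$ contains the first tube and leaves the second on its outer side. The inner part is a
hyperbolic end.

For all three types, $k$ has nonconstant curvature somewhere on the outer side of $V$.

\subsection{Filling a Region}

For each torus of $S$, select a side on which it is compressible and assign to that side an end of Type~1. Assign
to the other side an end of Type~2 with the same flat metric and the opposite mass. To both sides of each remaining
component, assign an end of Type~3 with a common $\gamma$.

Fix a region $\Omega$, with assigned ends $C_a$. Truncate each $C_a$ at a large value of $r$, and call the new
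boundary $\partial_a$. Define compact domains $C_{a,j}$, for large $j$, as follows. For Types~2 and~3, cut the inner
end at $s=-j$ or $t=-j$. For Type~1, remove a ball of radius $1/j$ around a fixed point of the axis.

These domains embed disjointly in $\overline\Omega$, with each $\partial_a$ mapped onto its cut. For Types~2 and~3
they are collars. For Type~1, a regular neighborhood of the torus and a compressing disc is a solid torus with a
ball removed. Discs for different tori can be made disjoint by the innermost-circle argument. We use these
embeddings to identify the flat metrics of the Type~1 ends with metrics on the cuts.

Extend the metrics from $\bigcup_aC_{a,j+1}$ arbitrarily to $\overline\Omega$, and temporarily restore the outer ends
to make the metric complete. Apply (b) with $\varphi=R-A\varrho$. Here $\varrho\geq0$ vanishes near the $C_{a,j}$ and
on the outer ends, $\varrho=1$ on the part of $\overline\Omega$ outside the $C_{a,j+1}$, and $A$ is large. For small
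$\epsilon$ we obtain a metric $k_j$ on $\overline\Omega$ with $R(k_j)\leq-6$ that equals $k$ on every $C_{a,j}$.

The metric $(1+v_j)^4k_j$ has scalar curvature $-6$ if
\[
8\Delta v_j=R(k_j)(1+v_j)+6(1+v_j)^5,\qquad v_j|_{\partial\Omega}=0 .
\]
Zero is a subsolution and a large constant is a supersolution, so there is a smooth solution $v_j\geq0$. On
$C_{a,j}$ it satisfies a fixed equation:
\begin{equation}\label{ko}
\Delta v_j=\tfrac34\big[(1+v_j)^5-(1+v_j)\big]\geq3v_j+\tfrac34v_j^5 .
\end{equation}

We claim that $v_j\to0$ smoothly on $V$. The Keller--Osserman estimate \cite{KO} bounds $v_j$ by $C\ell^{-1/2}$ at the
center of any small ball of radius $\ell$ in $C_{a,j}$, with $C$ independent of $j$. The maximum principle extends the
bound up to $\partial_a$. By elliptic regularity, every subsequence has a further subsequence converging smoothly on
compact sets. The limit $v\geq0$ solves \eqref{ko} and vanishes on $\partial_a$.

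For Types~2 and~3, $v$ is bounded on a complete end of bounded geometry. The Omori--Yau maximum principle \cite{Yau}
and $\Delta v\geq3v$ give $v=0$. For Type~1, $v$ is subharmonic and is $O(d^{-1/2})$, where $d$ is the distance to the
removed point. It is therefore bounded by every positive multiple of the Dirichlet Green function with pole at that
point. Again $v=0$, and the claim follows.

For large $j$, result (c) now glues $(1+v_j)^4k_j$ on the inner side of each $V$ to the original $k$ on its outer side.
Thus \emph{$\Omega$ carries a metric $\tilde h$ with $R=-6$ and nonconstant curvature that is exactly the assigned
Kottler metric near each cut}.

\subsection{The Spacetime}

Identify each Kottler end with one side of a collar of its cut by $r=1/|x|$, where $x$ has the sign of the region.
Define $\tilde K$ by \eqref{umb}. The two masses at each cut are opposite. Hence, on some collar $|x|<2\delta$, these
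are precisely the data of the slice \eqref{kottler} in one of the smooth solutions \eqref{model}.

On $\Sigma\setminus\{|x|\leq\delta\}$, take a vacuum development $\tilde g$ of the data \cite{CBG}. Over
$\delta<|x|<2\delta$, geometric uniqueness identifies it with \eqref{model} near $\Sigma$. The two solutions therefore
patch together on a neighborhood of $\Sigma$. Extend $\sigma=x$ from a neighborhood of the horizon to a smooth function
with no further zeros, and put $g=\sigma^2\tilde g$. Then $(g,\sigma)$ is a smooth vacuum solution of \eqref{field}.
Restricting to the domain of dependence of $\Sigma$ in a thin neighborhood makes $\Sigma$ a Cauchy surface.

By \eqref{umb} and the Gauss equation, $\tilde g$ could be flat along a region only if $\tilde h$ had constant curvature
$-1$ there. So the solution is curved in every region.

\section{Classes of Lyra Horizons}\label{sec:class}

It remains to realize $(S^3,S^2)$. Take the Einstein cylinder
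$g=-dt^2+d\vartheta^2+\sin^2\vartheta\,\gamma$, with $\gamma$ round and $0<t<\pi$, and put
$\sigma=\cos t+\cos\vartheta$. Then $\tilde g$ is flat on both sides of $\mathcal H$, and the slice $t=\pi/2$ meets
$\mathcal H$ in the equator. Together with Theorems~\ref{thm:sphere} and~\ref{thm:torus} and Section~\ref{sec:vac}, this
proves the main result.

\begin{theorem}\label{thm:main}
Let $\Sigma$ be a closed, connected, orientable three-manifold and let $S$ be a nonempty dividing surface. The following
statements are equivalent.
\begin{enumerate}
\item Some LyST solution satisfying (i) and (ii) has $\Sigma$ as a slice, with $\Sigma\cap\mathcal H=S$.
\item Some vacuum LyST solution satisfying (i) has $\Sigma$ as a spacelike Cauchy surface, with $\Sigma\cap\mathcal H=S$.
\item The pair belongs to one of two classes:
\begin{itemize}
\item \textbf{Flat class:} $(\Sigma,S)$ is diffeomorphic to $(S^3,S^2)$;
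\item \textbf{Curved class:} no component of $S$ is a sphere, and each toroidal component is compressible in the closure
of at least one adjacent region.
\end{itemize}
\end{enumerate}
In the flat class, the Riemann tensor of $\tilde g$ vanishes on $\Sigma\setminus S$ for every solution. In the curved
class, the vacuum solution can be chosen to be curved in every region.
\end{theorem}

Every Heegaard surface of positive genus belongs to the curved class. So every closed orientable three-manifold carries a
curved vacuum with a Lyra horizon. The boundary of a tubular neighborhood of any knot in $S^3$ is also allowed. Two
parallel copies of that torus are forbidden when the knot is nontrivial, because the outer copy is then incompressible on
both sides.

\section{Final Comments}\label{sec:final}

The Class~1 solution of \cite{CMP} has mass $m$ on one side of the Lyra radius and mass $-m$ on the other, where its
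continuation ends in a naked singularity. Theorem~\ref{thm:sphere} shows that incompleteness is not an accident of that
solution. Rotation, radiation, and matter obeying (ii) cannot produce a spherical Lyra horizon with complete regions on
both sides, unless both are flat.

The obstruction depends on topology through the twistor equation on the cut. A sphere always supplies solutions. A torus
supplies one after passing to a covering, provided that it is incompressible on both sides. Theorem~\ref{thm:main} shows
that a closed slice meets no other obstruction, and that allowing matter adds no new topologies.

These results assume that $g$ and $1/\phi$ are smooth across the horizon. Weaker junction conditions and a cosmological
constant are not covered. The solutions of Section~\ref{sec:vac} are constructed in a neighborhood of their Cauchy surface,
and their long-time behavior and stability remain to be studied.

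\begin{thebibliography}{99}
\bibitem{Weyl} H. Weyl, Sitzungsber. Preuss. Akad. Wiss., 465 (1918).
\bibitem{Lyra} G. Lyra, Math. Z. \textbf{54}, 52 (1951).
\bibitem{Sen} D. K. Sen, Z. Phys. \textbf{149}, 311 (1957); D. K. Sen and K. A. Dunn, J. Math. Phys. \textbf{12}, 578 (1971).
\bibitem{CMP} R. R. Cuzinatto, E. M. de Morais and B. M. Pimentel, \emph{LyST: a scalar-tensor theory of gravity on Lyra
manifold}, arXiv:2104.06295.
\bibitem{SV} F. Sobrero and E. C. Valad\~ao, \emph{Charged spherically symmetric black holes in the Lyra geometry and a
preliminary investigation on the overcharging process} (2024).
\bibitem{BCPP} M. C. Bertin, R. R. Cuzinatto, J. A. Paquiyauri and B. M. Pimentel, \emph{The Lyra--Schwarzschild spacetime},
Universe (2025).
\bibitem{Quiros} I. Quiros, \emph{Revisiting local-scale invariant gravitational theory}, arXiv:2402.03184.
\bibitem{VSP} E. C. Valad\~ao, F. Sobrero and S. E. Perez Bergliaffa, \emph{Scalar-tensor theories in the Lyra geometry},
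arXiv:2510.08433.
\bibitem{Penrose} R. Penrose, Proc. R. Soc. Lond. A \textbf{284}, 159 (1965).
\bibitem{HL} J. Hal\'a\v{c}ek and T. Ledvinka, Class. Quantum Grav. \textbf{31}, 015007 (2014).
\bibitem{Bondi} M. Ludvigsen and J. A. G. Vickers, J. Phys. A \textbf{15}, L67 (1982); G. T. Horowitz and M. J. Perry, Phys. Rev.
Lett. \textbf{48}, 371 (1982); P. T. Chru\'sciel, J. Jezierski and S. {\L}\k{e}ski, Adv. Theor. Math. Phys. \textbf{8}, 83 (2004).
\bibitem{Witten} E. Witten, Commun. Math. Phys. \textbf{80}, 381 (1981); T. Parker and C. H. Taubes, Commun. Math. Phys.
\textbf{84}, 223 (1982).
\bibitem{Mason} L. J. Mason, Class. Quantum Grav. \textbf{15}, 1019 (1998); P. T. Chru\'sciel and P. Tod, \emph{On Mason's rigidity
theorem}, arXiv:0712.3846.
\bibitem{Schmidt} B. G. Schmidt, Class. Quantum Grav. \textbf{13}, 2811 (1996).
\bibitem{HM} G. T. Horowitz and R. C. Myers, Phys. Rev. D \textbf{59}, 026005 (1998).
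\bibitem{Torus} P. T. Chru\'sciel, D. Maerten and P. Tod, arXiv:gr-qc/0606064; A. Alaee, P.-K. Hung and M. Khuri, arXiv:2201.04327.
\bibitem{Corvino} J. Corvino, Commun. Math. Phys. \textbf{214}, 137 (2000).
\bibitem{CD} P. T. Chru\'sciel and E. Delay, Commun. Anal. Geom. \textbf{17}, 343 (2009).
\bibitem{Gover} A. R. Gover, J. Geom. Phys. \textbf{60}, 182 (2010).
\bibitem{Hatcher} A. Hatcher, \emph{Notes on Basic 3-Manifold Topology}.
\bibitem{Lohkamp} J. Lohkamp, Math. Ann. \textbf{313}, 385 (1999); stated as Theorem 1.6 in S. Brendle, arXiv:1008.3097.
\bibitem{Delay} E. Delay, \emph{Localized gluing of Riemannian metrics in interpolating their scalar curvature}, arXiv:1003.5146.
\bibitem{KO} J. B. Keller, Commun. Pure Appl. Math. \textbf{10}, 503 (1957); R. Osserman, Pacific J. Math. \textbf{7}, 1641 (1957).
\bibitem{Yau} S.-T. Yau, Commun. Pure Appl. Math. \textbf{28}, 201 (1975).
\bibitem{CBG} Y. Choquet-Bruhat and R. Geroch, Commun. Math. Phys. \textbf{14}, 329 (1969).
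\end{thebibliography}

\end{document}
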